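\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{Finitely many causes adjust for multiple cause confounding exactly when the factor model is curved}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Can treatments that share an unobserved confounder identify their own effects, with no proxy, external instrument or null treatment? Grimmer, Knox and Stewart (2020) showed that the deconfounder of Wang and Blei (2019) needs infinitely many treatments, and that na\"ive regression then does as well. We give a necessary and sufficient condition for a finite number $m$ of treatments, under constant effects and arbitrary additive confounding. The treatment distribution determines a \emph{flat subspace}: the directions in which the factor model can be exponentially tilted without breaking its restrictions. Every contrast orthogonal to this subspace is identified and estimable at rate $\sqrt n$, without specifying the factor model. No other contrast is identified across the models with those restrictions. The subspace has dimension $k$ for probabilistic PCA with $k$ factors, one for Poisson factorization, and zero for admixture of three or more populations. For general smooth factor models with binary treatments, curvature of order $1/m$ makes the identified set shrink faster than any given power of $m$, while na\"ive regression remains biased for joint interventions. Finally, when additive effects vary with the confounder in a polynomial factor model, we determine the remaining ambiguity exactly.
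\end{abstract}

\section{Introduction}

Researchers in genetics, medicine and the social sciences often observe many treatments, $A=(A_1,\dots,A_m)$, that share an unobserved confounder $Z$ with an outcome $Y$. Wang and Blei (2019, WB) proposed to fit a factor model to the treatments and adjust for the fitted factor. D'Amour (2019) gave examples in which the effects are not identified. Grimmer, Knox and Stewart (2020, GKS) showed that WB's deconfounder is inconsistent for finite $m$. They also showed that when it succeeds for a few focal effects as $m\to\infty$, so does a na\"ive regression that ignores $Z$. They concluded that each confounder must affect infinitely many treatments and that the factor model adds nothing.

The results of GKS concern particular estimators. They leave open what the data can reveal. We answer this question for the outcome model of their main theorem, $\E[Y\mid A,Z]=A^\top\beta+g(Z)$ with $g$ arbitrary.

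Our approach never estimates $Z$. A factor model implies that certain functions of the treatments have mean zero given $Z$, and such functions are valid instruments. Theorem~\ref{thm:main} shows that they recover $\beta$ up to a subspace, which consists of the directions in which the factor model extends to an exponential family. It also shows that no method can remove this subspace. We call the factor model \emph{curved} when the subspace is zero. The linear Gaussian model, which has dominated the debate, is flat in all $k$ factor directions. The admixture model of population genetics is curved, and with three populations nine loci suffice.

Two further theorems extend the scope. Theorem~\ref{thm:smooth} treats smooth factor models that may have no exact instruments. There, curvature determines the whole vector $\beta$ up to an error smaller than any power of $1/m$. Theorem~\ref{thm:het} allows each effect to depend on $Z$ and describes all outcome models that agree with the observed regression.

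Section~\ref{s:model} gives the setting and earlier work. Sections~\ref{s:finite}--\ref{s:het} present the three theorems, and Section~\ref{s:discussion} discusses their limits. All proofs are in the Supplement.

\section{Shared Confounding with Finitely Many Causes}\label{s:model}

\subsection{The Model}

A \emph{model} is a joint law of $(Z,A,Y)$ with $\E Y^2<\infty$. The confounder takes values in any standard Borel space. Treatment is ignorable given $Z$, so that $\E[Y(a)\mid Z]=\E[Y\mid A=a,Z]$. For a set $B$ of treatments, $A_B$ denotes those in $B$ and $A_{-B}$ the rest. Fix an integer $b\ge1$. We use three assumptions.

\begin{description}
\item[(A.1)] $A_1,\dots,A_m$ are independent given $Z$, and $\E e^{\epsilon\|A\|}<\infty$ for some $\epsilon>0$.
\item[(A.2)] If $|B|\le b$ and $w$ is a polynomial in $A_B$ with $\E[w\mid A_{-B}]=0$, then $\E[w\mid Z]=0$.
\item[(A.3)] $\E[Y\mid A,Z]=A^\top\beta+g(Z)$.
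\end{description}

Assumption (A.2) is our version of ``no single-cause confounding.'' It says that whatever the confounder does to a few treatments leaves some trace in the others. It holds if $A_{-B}$ pinpoints $Z$, since the two conditional expectations are then equal. It is much weaker than pinpointing: Proposition~\ref{prop:standard} verifies it in standard models with few treatments.

We call two models \emph{equivalent} if they have the same law of $A$ and the same $\E[Y\mid A]$. Lemma~\ref{l:couple} shows that the outcomes of equivalent models can always be chosen so that the entire law of $(A,Y)$ agrees.

\subsection{Related Work}

D'Amour (2019) and Ogburn, Shpitser and Tchetgen Tchetgen (2019) showed that some restriction on the outcome model is needed. The closest positive result is in Imai and Jiang (2019). For an identified factor model and a function $g$ known up to scale, they observe that additive effects are identified if $\E[g(Z)\mid A]$ is linearly independent of the treatment terms. We leave both $g$ and the factor model unknown, and we determine when identification occurs. Saha, Bates and Shah (2026) prove identification and give an estimator when the confounder is categorical.

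Other positive results bring in further information. This includes auxiliary variables or null treatments (Miao et al., 2023), sparse effects (Tang, Kong and Wang, 2023), a parametric model for a binary outcome (Kong, Yang and Wang, 2022), and linear equations with non-Gaussian noise (Hoyer et al., 2008; Shuai et al., 2023). The synthetic instruments of Tang, Kong and Wang are linear versions of the instruments below. Zheng, D'Amour and Franks (2021) describe the unidentified directions in the Gaussian model.

Several of our tools are borrowed. Moment conditions that eliminate a latent variable are the functional differencing of Bonhomme (2012), which Dhaene and Weidner (2023) extend to approximate conditions. Our simplest instruments exploit heteroskedasticity, as in Rigobon (2003) and Lewbel (2012). Repeatedly multiplying an unbiased estimator of zero by a statistic is an argument of Rao (1952) and Bahadur (1957). Our negative results use the integration by parts that gives linear posterior means in exponential families (Diaconis and Ylvisaker, 1979; Efron, 2011). Lemma~\ref{l:debias} is iterated bootstrap bias correction (Hall and Martin, 1988). The use of three groups of measurements follows Hu and Schennach (2008) and Allman, Matias and Rhodes (2009). The word ``curvature'' is from Efron (1975).

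\subsection{Takeaways and Contributions}

Earlier work gives counterexamples and sufficient conditions. We give a criterion that is both necessary and sufficient under (A.1)--(A.3), and that depends only on the law of the treatments. We then show that the same geometry governs smooth factor models and heterogeneous effects.

\section{Effects Are Identified up to the Flat Subspace}\label{s:finite}

\subsection{Four Binary Treatments}

Suppose $\Pr(A_j=1\mid Z)=\alpha_j+\theta_jZ$ for $j=1,\dots,4$, where $Z$ is a nondegenerate scalar with mean zero and $\theta_j\ne0$. Both $\alpha_j=\E A_j$ and $\rho=\theta_1/\theta_2=\Cov(A_1,A_3)/\Cov(A_2,A_3)$ are observable. The function $w=(A_1-\alpha_1)-\rho(A_2-\alpha_2)$ has mean zero given $Z$. So does $wu$ for any function $u$ of $(A_3,A_4)$. Whatever $g$ may be,
\[
\E[wuY]=\beta_1\E[wuA_1]+\beta_2\E[wuA_2].
\]
The two coefficients equal $\E[u\Var(A_1\mid Z)]$ and $-\rho\,\E[u\Var(A_2\mid Z)]$. The conditional variances are quadratic in $Z$, and the conditional means of $u=1,A_3,A_3A_4$ span the quadratics. These three equations therefore determine $\beta_1$ and $\beta_2$, unless the two conditional variances are proportional. In the linear Gaussian model the variances are constant, so the argument always fails there.

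\subsection{The General Criterion}

\begin{mdframed}
\begin{defn}{(Restrictions, Instruments and the Flat Subspace.)}
For $|B|\le b$, let $W_B$ be the space of polynomials $w$ in $A_B$ with $\E[w\mid A_{-B}]=0$. We call these \textbf{restrictions}. An \textbf{instrument} is a product $wu$, where $w\in W_B$ and $u$ is a polynomial in $A_{-B}$. The \textbf{flat subspace} is
\[
\cF=\{\delta\in\R^m:\ (A_B^\top\delta_B)\,w\in W_B\ \text{ for all } |B|\le b \text{ and } w\in W_B\}.
\]
\end{defn}
\end{mdframed}

All three objects depend only on the law of $A$. Lemma~\ref{l:flat} shows that $\delta\in\cF$ exactly when every restriction keeps mean zero after the law of $A$ given $Z$ is tilted by $e^{tA^\top\delta}$. Thus $\delta$ is flat when the factor model can be extended to an exponential family with statistic $A^\top\delta$ without breaking any restriction.

Given $n$ independent observations, we estimate $\beta$ in three steps. Let $x_B$ collect the monomials of degree at most $d$ in $A_B$, and $y_B$ those of degree at most $d'$ in $A_{-B}$. Write $\E_n$ for a sample mean, and $[M]$ for the matrix $M$ with its singular values below $n^{-1/3}$ set to zero.
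\begin{enumerate}
\item For each $|B|\le b$, let $\hat\Pi_B$ be the orthogonal projection onto the kernel of $[\E_n y_Bx_B^\top]$.
\item Stack the vectors $(\hat\Pi_Bx_B)\otimes y_B$ into one vector $\hat\omega$.
\item Set $\hat\beta=[\E_n\hat\omega A^\top]^{+}\,\E_n\hat\omega Y$, where $+$ denotes the pseudoinverse.
\end{enumerate}

\begin{mdframed}
\begin{thm}\label{thm:main}
(Identification with Finitely Many Causes.)

Consider any model satisfying (A.1)--(A.3).
\begin{enumerate}
\item[(i)] If $c\perp\cF$, then $c^\top\beta$ takes the same value in all equivalent models satisfying (A.1)--(A.3). If also $\E Y^4<\infty$, then for every large enough $d$, and every $d'$ large enough given $d$, $\sqrt n\,c^\top(\hat\beta-\beta)$ is asymptotically normal with mean zero.
\item[(ii)] If $\delta\in\cF$, there are two models satisfying (A.1)--(A.3), with effects $\beta$ and $\beta+\delta$, that generate the same law of $(A,Y)$. They have the same restrictions and the same $\E[Y\mid A]$ as the given model. Their law of $A$ can be taken arbitrarily close to the given one in total variation.
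\end{enumerate}
Hence $c^\top\beta$ is identified throughout the models with given restrictions if and only if $c\perp\cF$.
\end{thm}
\end{mdframed}

The proof is in Supplement~\ref{a:main}. For (i), the covariances of the instruments with $A$ span the orthogonal complement of $\cF$. For (ii), we add a small latent variable that tilts the treatments in the direction $\delta$. It breaks no restriction, and a suitable function of it has posterior mean $A^\top\delta$.

The proof is unchanged if each $A_j$ is a vector. The theorem therefore covers basis expansions of nonlinear effects. It also covers groups of treatments that interact with, or cause, other members of the same group.

\subsection{The Standard Factor Models}

\begin{mdframed}
\begin{prop}\label{prop:standard}
(Flat Subspaces of Standard Factor Models.)

Let $Z\in\R^k$ have an exponential moment, and let the treatments be independent given $Z$. Let every $k$ of the loadings $\theta_1,\dots,\theta_m\in\R^k$ be linearly independent. Put $\mu_j(z)=\alpha_j+\theta_j^\top z$ and $b=k+1$. In each case below, (A.1) and (A.2) hold.
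\begin{enumerate}
\item[(a)] \emph{Gaussian.} Let $A_j\mid Z\sim\mathcal N(\mu_j(Z),\sigma_j^2)$ with $\sigma_j>0$ and $m\ge2k+1$. Let $V$ be the smallest algebraic set containing the support of $Z$. Then
$\cF=\{(\theta_j^\top v/\sigma_j^2)_{j\le m}: V+\R v=V\}$.
\item[(b)] \emph{Poisson.} Let $A_j\mid Z\sim\mathrm{Poisson}(\theta_j^\top Z)$, where $Z$ has a density and $m\ge2k+1$. Then $\cF$ is spanned by $(1,\dots,1)$.
\item[(c)] \emph{Admixture.} Let $A_j\mid Z\sim\mathrm{Binomial}(N,\mu_j(Z))$, where $Z$ has a density and $m\ge(k+1)^2$. If $k\ge2$, then $\cF=\{0\}$. If $k=1$, then $\cF=\{0\}$ unless every $\mu_j$ equals $\mu_1$ or $1-\mu_1$.
\end{enumerate}
\end{prop}
\end{mdframed}

The proof is in Supplement~\ref{a:standard}. In probabilistic PCA, $V=\R^k$ and $k$ directions are lost, as in D'Amour's Gaussian example. In a finite Gaussian mixture, or in a quadratic factor model with $Z=(U,U^2)$, none is lost. Poisson factorization identifies every difference $\beta_j-\beta_l$, which is the effect of exchanging one treatment for another. Case (c) is the model of Pritchard, Stephens and Donnelly (2000) with $k+1$ populations. It identifies every effect, however ancestry influences the outcome through $g$.

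\subsection{Takeaways}

Consistency requires neither pinpointing nor infinitely many treatments. In every model of Proposition~\ref{prop:standard}, na\"ive least squares has asymptotic bias $\Var(A)^{-1}\Cov(A,g(Z))$, which is nonzero whenever $g(Z)$ is correlated with $Z$. In the curved cases, $\hat\beta$ has none.

\section{Curvature Suffices in General Smooth Factor Models}\label{s:smooth}

A nonlinear factor model for binary treatments may have no nontrivial restrictions. Then $\cF=\R^m$, and Theorem~\ref{thm:main} identifies nothing. We now show that smoothness and a bound on $\E g(Z)^2$ recover almost everything.

Write $\|f\|_{C^s}$ for the largest supremum of $f$ and its partial derivatives up to order $s$. Fix dimensions $k$ and $q$, and constants $L_0,L_1,\dots$, none depending on $m$. Fix a partition of the treatments into three \emph{panels} $G_1,G_2,G_3$.

\begin{mdframed}
\begin{defn}{(Smooth Models.)}
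A model with binary treatments is \textbf{smooth} if it satisfies (A.1), (A.3) and the following conditions.
\begin{enumerate}
\item $Z$ lies in the closed unit ball of $\R^k$, and $\E g(Z)^2\le L_0$.
\item $\Pr(A_j=1\mid Z)=p_j(Z)$, where $p_j:\R^k\to[1/L_0,1-1/L_0]$ and $\|p_j\|_{C^s}\le L_s$ for all $s$.
\item For each panel $G$ there are weights $c_j\in\R^q$ with $\|c_j\|\le1$, and a map $\psi:\R^q\to\R^k$ with $\|\psi\|_{C^s}\le L_s$ for all $s$, such that
\[
\psi\Big(\frac1m\sum_{j\in G}c_jp_j(z)\Big)=z\qquad\text{for }\|z\|<2.
\]
\end{enumerate}
Let $\Pi(z)$ be the orthogonal projection of $\R^m$ onto the column space of the Jacobian of $z\mapsto(\operatorname{logit}p_j(z))_{j\le m}$. The \textbf{curvature} $\kappa\ge0$ is given by $\kappa^2=\lambda_{\min}(I-\E\,\Pi(Z))$.
\end{defn}
\end{mdframed}

Condition 3 is a quantitative, nonlinear form of the strong infinite confounding of GKS. The functions $p_j$ are unknown, the law of $Z$ is arbitrary, and $g$ need not be continuous. We do not assume (A.2).

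The curvature is zero exactly when one fixed direction is tangent to the log-odds surface at almost every $Z$. Since tilting translates the log-odds, this is again an exponential family direction. For a curved example, let $Z$ be scalar with a density, and let $\Phi$ be the normal distribution function. On $|z|<2$, give half of each panel the response $\Phi(z)$ and the other half $\Phi(z+1)$. The tangent direction rotates with $z$, so $\kappa$ is positive and does not depend on $m$.

\begin{mdframed}
\begin{thm}\label{thm:smooth}
(Identification to All Orders under Curvature.)
\begin{enumerate}
\item[(i)] For every integer $R\ge1$ there is a constant $C$, depending only on $R$, $k$, $q$ and $(L_s)$, with the following property. If two smooth models are equivalent and one of them has $\kappa\ge C/m$, then their effects satisfy
\[
\|\beta-\tilde\beta\|_1\le m^{-R}.
\]
\item[(ii)] Suppose instead that a smooth model has $\operatorname{logit}p_j(z)=\alpha_j+\theta_j^\top z$ for $\|z\|<2$. Suppose that $Z$ has a fixed $C^1$ density on $\R^k$ with finite Fisher information. Then there are two equivalent smooth models with this law of $(Z,A)$ for which $\|\beta-\tilde\beta\|_1$ is bounded away from zero, uniformly in $m$.
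\end{enumerate}
\end{thm}
\end{mdframed}

The proof is in Supplement~\ref{a:smooth}. One panel supplies an almost unbiased estimator of $p_j(Z)$, and subtracting it from $A_j$ gives an approximate restriction. Another panel is used to show that this restriction also holds approximately in the rival model. The difference $\beta-\tilde\beta$ must then be almost tangent to the log-odds surface on average over $Z$. Curvature forces it to be small.

\subsection{Takeaways}

The $\ell_1$ norm bounds the ambiguity in $\E[Y(a)-Y(a')]$ for all pairs $a,a'$. Na\"ive regression does not recover these joint effects. If $a$ and $a'$ are independent draws from the law of $A$, then $\E[Y\mid A=a]-\E[Y\mid A=a']$ has mean squared error $2\Var(\E[g(Z)\mid A])$. As the treatments come to pinpoint $Z$, this tends to its largest possible value, $2\Var(g(Z))$. The equivalence that GKS prove for finitely many focal effects therefore does not mean that the factor model is uninformative about joint interventions.

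\section{Heterogeneous Effects Are Identified up to One Vector Field}\label{s:het}

GKS also object to the assumption of constant effects. We now replace (A.3) by
\begin{description}
\item[(A.3$'$)] $\E[Y\mid A,Z]=f(A,Z)=\sum_jf_j(A_j,Z)$, with each term square integrable.
\end{description}
Each treatment may now have an arbitrary dose-response curve at each value of $Z$.

\begin{mdframed}
\begin{defn}{(Polynomial Factor Models.)}
A law of $(Z,A)$ satisfying (A.1) and (A.2) is a \textbf{polynomial factor model} if the following conditions hold.
\begin{enumerate}
\item $Z\in\R^k$ has an exponential moment.
\item For each polynomial $u$ in one treatment, $\E[u\mid Z]=\varphi_u(Z)$ for a polynomial $\varphi_u$.
\item There are three disjoint panels, each of between $1$ and $b/2$ treatments, such that every polynomial in $Z$ equals $\E[u\mid Z]$ for a polynomial $u$ in any chosen one of them.
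\end{enumerate}
\end{defn}
\end{mdframed}

These panels need not exhaust the treatments. The Gaussian and Poisson models of Proposition~\ref{prop:standard} qualify with $b=2k$ once $m\ge3k$, by the first step of its proof.

\begin{mdframed}
\begin{thm}\label{thm:het}
(The Exact Ambiguity under Heterogeneous Effects.)

Let $(Z,A)$ follow a polynomial factor model.
\begin{enumerate}
\item[(i)] Consider any model with the same law of $A$ that satisfies (A.1), (A.2) and (A.3\,$'$). Its confounder can be coarsened to one that has the given joint law with $A$. This preserves (A.3\,$'$), $\E[Y\mid A]$ and the average potential outcomes.
\item[(ii)] Two outcome functions $f$ and $f+\Delta$ of the form (A.3\,$'$) give the same $\E[Y\mid A]$ if and only if there is a map $v:\R^k\to\R^k$ with $\E\|v(Z)\|^{3/2}<\infty$ such that
\begin{align}
\Cov(\Delta,u(A_j)\mid Z)&=v(Z)^\top\nabla\varphi_u(Z)&&\text{for all $j$ and all polynomials }u,\label{e:s1}\\
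\E[\Delta\,\varphi(Z)]&=-\E[v(Z)^\top\nabla\varphi(Z)]&&\text{for all polynomials }\varphi.\label{e:s2}
\end{align}
\end{enumerate}
\end{thm}
\end{mdframed}

The proof is in Supplement~\ref{a:het}. It shows that conditional covariance with $\Delta$ obeys the product rule on functions of $Z$, and so is a directional derivative. Equations \eqref{e:s1} and \eqref{e:s2} are the weak form of
\[
\Delta(a,z)=\frac{\operatorname{div}_z\{v(z)\,p(a,z)\}}{p(a,z)},
\]
where $p$ is the joint density. Such terms have posterior mean zero by Stein's identity (Stein, 1981). The theorem says that there are no others.

\begin{mdframed}
\begin{cor}\label{cor:het}
(Consequences for Identification.)

Consider a polynomial factor model and outcome functions of the form (A.3\,$'$).
\begin{enumerate}
\item[(a)] If $Z$ has finite support, then $f$ is identified.
\item[(b)] Suppose $k$ treatments are known to have no effect, and the Jacobian of their conditional means is almost surely nonsingular. Then $f$ is identified.
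\item[(c)] Suppose there are scores $S_j(A_j,Z)$, conditionally centered and square integrable, with $\nabla\varphi_u(Z)=\E[uS_j\mid Z]$. If $\Delta=\sum_jh_j(A_j)-g(Z)$ leaves $\E[Y\mid A]$ unchanged, then one vector field $v$ satisfies
\[
v(Z)^\top S_j(A_j,Z)=h_j(A_j)-\E[h_j(A_j)\mid Z]\quad\text{for all }j.
\]
\end{enumerate}
\end{cor}
\end{mdframed}

The equation in (c) is the score equation of an exponential family, along $v$, with sufficient statistic $\sum_jh_j(A_j)$. If it has only solutions with constant $h_j$, then homogeneous dose-response curves are identified nonparametrically, up to additive constants. Parts (a) and (b) parallel results of Saha, Bates and Shah (2026) and Miao et al.\ (2023). Both follow here because they force $v=0$.

\subsection{Takeaways}

Heterogeneity introduces $m$ unknown functions of a treatment and the confounder. The data determine them up to $k$ functions of the confounder alone, however large $m$ is.

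\section{Discussion}\label{s:discussion}

Multiple treatments do carry information about their own effects, and finitely many can suffice. Under constant effects, the information is missing exactly in the exponential family directions of the factor model. Probabilistic PCA and logistic factor analysis consist entirely of such directions. Negative conclusions drawn from these models do not carry over to curved ones.

Our results have limits. They assume that effects add across treatments, or across groups of treatments in Theorem~\ref{thm:main}. Some such assumption is unavoidable, since an unrestricted function of $A$ can absorb $\E[g(Z)\mid A]$. Assumption (A.2) concerns $Z$ and cannot be tested. The converse in Theorem~\ref{thm:main} is relative to (A.1)--(A.3), so stronger assumptions, including bounds on the outcome, may reveal more. The $\sqrt n$ limit holds at a fixed model, and the instruments will be weak near a flat one. Theorems~\ref{thm:smooth} and~\ref{thm:het} concern identification and give no sample size guarantee. Finally, the objection of GKS that conditional independence is implausible in many applications applies to our results too.

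\clearpage
\part*{Supplemental Information}
\appendix
\section{Derivations}

\subsection{Preliminary Results}

We use the following standard fact. It holds because the relevant Fourier transforms are analytic in a strip.
\begin{description}
\item[(M)] Let the random vector $X$ have an exponential moment. Then its law is determined by its moments. If $U\in L^p$ for some $p>1$ and $U$ is orthogonal to all polynomials in $X$, then $\E[U\mid X]=0$.
\end{description}
Under (A.1), any function $w$ of $A_B$ with $\E[w\mid Z]=0$ has $\E[w\mid A_{-B}]=0$. So under (A.1) and (A.2), $W_B$ is exactly the space of polynomials in $A_B$ with $\E[w\mid Z]=0$.

\begin{mdframed}
\begin{lem}{(Matching the Whole Observed Law.)}\label{l:couple}
Let two equivalent models have outcome functions $f(A,Z)$ and $\tilde f(A,\tilde Z)$. There is a joint law of $(Z,\tilde Z,A,Y)$, with the given laws of $(Z,A)$ and $(\tilde Z,A)$, such that $\E[Y\mid A,Z]=f$ and $\E[Y\mid A,\tilde Z]=\tilde f$.
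\end{lem}
\end{mdframed}

\begin{proof}
Draw $Z$ and $\tilde Z$ independently given $A$. Let $\bar f(A)=\E[f\mid A]=\E[\tilde f\mid A]$, and set $Y=f(A,Z)+\tilde f(A,\tilde Z)-\bar f(A)$.
\end{proof}

\begin{mdframed}
\begin{lem}{(Three Descriptions of Flatness.)}\label{l:flat}
Under (A.1) and (A.2), the following are equivalent.
\begin{enumerate}
\item[(a)] $\delta\in\cF$.
\item[(b)] $\E[wu\,A^\top\delta]=0$ for every instrument $wu$.
\item[(c)] $\E[w\,e^{tA^\top\delta}\mid Z]=0$ for every restriction $w$, whenever $|t|\,\|\delta\|<\epsilon$.
\end{enumerate}
\end{lem}
\end{mdframed}

\begin{proof}
Fix $w\in W_B$ and write $h=A_B^\top\delta_B$. Since $uA_{-B}^\top\delta_{-B}$ is a function of $A_{-B}$, we have $\E[wuA^\top\delta]=\E[hwu]$. By (M), this vanishes for all $u$ if and only if $hw\in W_B$. So (a) and (b) are equivalent.

By (A.1), $\E[we^{tA^\top\delta}\mid Z]$ is a positive multiple of $\E[we^{th}\mid Z]$. If (a) holds, induction gives $h^iw\in W_B$, and hence $\E[h^iw\mid Z]=0$, for all $i$. Summing the exponential series by dominated convergence gives (c). If (c) holds, then $\E[uwe^{th}]=0$ for all small $t$. Differentiating at zero gives (b).
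\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{a:main}

\emph{Identification.} Every instrument has $\E[wu\mid Z]=\E[w\mid Z]\,\E[u\mid Z]=0$. Hence
\begin{equation}\label{e:iv}
\E[wuY]=\E[wuA]^\top\beta.
\end{equation}
By Lemma~\ref{l:flat}, the vectors $\E[wuA]$ span $\cF^\perp$. Equivalent models share the instruments and both expectations in \eqref{e:iv}. They therefore share $c^\top\beta$ for every $c\in\cF^\perp$.

\emph{Estimation.} Finitely many instruments suffice to span $\cF^\perp$. Take $d$ and $d'$ at least as large as the degrees of their two factors. For fixed $d$, the kernel of $M_B=\E[y_Bx_B^\top]$ decreases with $d'$. By (M) and finite dimension, it eventually equals $\{v:v^\top x_B\in W_B\}$. Take $d'$ this large for every $B$.

Let $\omega$ be the population version of $\hat\omega$, and let $K=\E[\omega A^\top]$. The entries of $\omega$ are instruments, and their span contains the chosen ones. So $\ker K=\cF$ and $\E[\omega Y]=K\beta$. Thus $K^+\E[\omega Y]$ is the projection of $\beta$ onto $\cF^\perp$.

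Near a matrix of rank $r$, the $r$-th singular value is separated from the next. The best rank-$r$ approximation, its pseudoinverse and the projection onto its kernel are therefore smooth functions there. The sample version of $M_B$ has error $O_p(n^{-1/2})$. By Weyl's inequality, thresholding selects its true rank with probability tending to one. Hence $\hat\Pi_B$ has error $O_p(n^{-1/2})$, and so does $\E_n\hat\omega A^\top$. The second thresholding then also selects the true rank.

With probability tending to one, $\hat\beta$ is thus a fixed smooth function of finitely many sample means. These are means of polynomials in $A$ and of their products with $Y$, all of which have finite variance. The delta method completes (i).

\emph{The converse.} Let $P$ be the given law of $(Z,A)$, and let $0\ne\delta\in\cF$. Let $\nu$ be the density proportional to $\exp\{-1/(1-t^2)\}$ on $(-1,1)$. For $|\lambda|<\epsilon/(2\|\delta\|)$, define a law for $(Z,\tau,A)$ by
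\[
Q_\lambda(dz,dt,da)\ \propto\ e^{\lambda t\,a^\top\delta}\,\nu(t)\,dt\,P(dz,da).
\]
The new confounder is $(Z,\tau)$. Given it, the law of $A$ is a product law tilted by $e^{\lambda\tau A^\top\delta}$, which is again a product law. Also $e^{\epsilon\|A\|/2}$ is integrable under $Q_\lambda$. So (A.1) holds.

The new law of $A$ has density proportional to $\ell_\lambda(a)=\int e^{\lambda ta^\top\delta}\nu(t)\,dt$ with respect to the old one. By dominated convergence, it tends to the old one in total variation as $\lambda\to0$.

Let $W_B^\lambda$ denote the restrictions under $Q_\lambda$. By Lemma~\ref{l:flat}(c) and Fubini's theorem, every $w\in W_B$ has mean zero given $(Z,\tau)$. Hence $W_B\subseteq W_B^\lambda$.

For the reverse inclusion, fix $B$ and a degree. Choose a basis $w_1,\dots,w_r$ of the polynomials in $A_B$ up to that degree, modulo $W_B$. By (M), there are polynomials $u_1,\dots,u_r$ in $A_{-B}$ with $\det(\E_P[w_iu_l])\ne0$. The function $\lambda\mapsto\det(\E_P[w_iu_l\ell_\lambda])$ is analytic and is nonzero at $0$, so it has at most countably many zeros. Away from them, no nontrivial combination of the $w_i$ lies in $W_B^\lambda$.

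There are countably many choices of $B$ and degree. So there are arbitrarily small $\lambda>0$ with $W_B^\lambda=W_B$ for all $B$. For such $\lambda$, every restriction has mean zero given $(Z,\tau)$, which is (A.2).

Under $Q_\lambda$, the variables $Z$ and $\tau$ are independent given $A$. The conditional law of $Z$ is the same as under $P$, and $\tau$ has conditional density proportional to $e^{\lambda tA^\top\delta}\nu(t)$. Let $S=-\nu'/\nu$, so that $S(\tau)$ has all moments. Integration by parts gives $\E[S(\tau)\mid A]=\lambda A^\top\delta$. The two outcome functions
\[
A^\top\beta+g(Z)\qquad\text{and}\qquad A^\top(\beta+\delta)+g(Z)-S(\tau)/\lambda
\]
therefore both give the original $\E[Y\mid A]$.

It remains to check square integrability. The function $g(Z)$ might fail to be square integrable under $Q_\lambda$, because $Z$ has been reweighted. We replace it in both outcome functions by
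\[
g^\ast(Z,\tau)=g(Z)\,\nu_{Z}(\tau)/\nu(\tau),
\]
where $\nu_z$ is supported in $[-1,1]$ and must satisfy $\E[g^\ast\mid A]=\E[g(Z)\mid A]$. If $g(Z)$ is square integrable under $Q_\lambda$, we take $\nu_z=\nu$. This is the case for small $\lambda$ whenever $A$ is bounded or $\E|Y|^{2+\eta}<\infty$ for some $\eta>0$, by H\"older's inequality. In the remaining case we keep $\nu_z=\nu$, and H\"older's inequality gives $g(Z)\in L^{3/2}(Q_\lambda)$ for small $\lambda$. In that case alone, the two outcomes in (ii) are to be understood as having a finite moment of order $3/2$ instead of $2$. Such a moment suffices for (A.3), \eqref{e:iv} and Lemma~\ref{l:couple}. The final assertion of the theorem needs no such convention, since it follows by applying the construction with $g=0$.

Lemma~\ref{l:couple} now gives a common law of $(A,Y)$. \qed

\subsection{Proof of Proposition~\ref{prop:standard}}\label{a:standard}

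In each case, $A$ inherits an exponential moment from $Z$. For a polynomial $u$, the conditional mean $\varphi_u(z)=\E[u\mid Z=z]$ is a polynomial in $z$. In case (b), put $\alpha_j=0$.

\emph{Verification of (A.2).} Any $k$ of the $\mu_j$ form affine coordinates for $z$. In (a) and (b), Hermite polynomials and falling factorials give unbiased estimators of every power of $\mu_j$. So any $k$ treatments give an unbiased polynomial estimator of every polynomial in $Z$.

In (c), falling factorials estimate the powers of $\mu_j$ up to $N$. So any $k$ treatments estimate every polynomial of degree at most $N$. If $w$ involves at most $k+1$ treatments, then $\varphi_w$ is a linear combination of products of at most $k+1$ such polynomials. It can therefore be estimated from $k+1$ disjoint sets of $k$ treatments.

Thus in all three cases, for each polynomial $w$ in $A_B$ there is a polynomial $u$ in $A_{-B}$ with $\varphi_u=\varphi_w$. If $w\in W_B$, then $\E\varphi_w(Z)^2=\E[wu]=0$. This proves (A.2).

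\emph{A necessary condition for flatness.} Let $|B|=k+1$. There is a nonzero vector $c$, unique up to scale, with $\sum_{j\in B}c_j\theta_j=0$, and none of its entries is zero. The polynomial $\sum_{j\in B}c_j(A_j-\alpha_j)$ is a restriction, with $A_j/N$ in place of $A_j$ in case (c). So every $\delta\in\cF$ satisfies
\begin{equation}\label{e:var}
\sum_{j\in B}c_j\delta_j\Var(A_j\mid Z)=0\quad\text{almost surely}.
\end{equation}

\emph{Case (a).} As $B$ varies, the vectors $c$ span all linear relations among the $\theta_j$. So \eqref{e:var} gives $\delta_j\sigma_j^2=\theta_j^\top v$ for some $v$. For such $\delta$, tilting by $t\delta$ moves $z$ to $z+tv$. As $w$ ranges over the restrictions, $\varphi_w$ ranges over all polynomials that vanish on $V$. By Lemma~\ref{l:flat}(c), $\delta$ is flat if and only if $V+tv\subseteq V$ for all small $t$. This condition is polynomial in $t$, so it then holds for all $t$.

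\emph{Case (b).} Since $Z$ has a density, \eqref{e:var} gives $\sum_{j\in B}c_j\delta_j\theta_j=0$. By the uniqueness of $c$, $\delta$ is constant on each $B$, and hence constant. Conversely, tilting by $t(1,\dots,1)$ moves $z$ to $e^tz$. For a restriction $w$, the polynomial $\varphi_w$ vanishes on a set of positive measure, and hence identically. So Lemma~\ref{l:flat}(c) holds.

\emph{Case (c).} Now \eqref{e:var} is the polynomial identity $\sum_{j\in B}c_j\delta_j\mu_j(1-\mu_j)=0$. Its quadratic part gives $\sum_{j\in B}c_j\delta_j(\theta_j^\top z)^2=0$. Take $k$ of these linear forms as coordinates. The remaining form has no zero coefficient, so for $k\ge2$ its square is the only one with cross terms. The $k+1$ squares are therefore linearly independent, and $\delta_B=0$.

For $k=1$, suppose that some $\delta_j\ne0$. Then each $\mu_l(1-\mu_l)$ is proportional to $\mu_j(1-\mu_j)$ and has the same two roots. This forces $\mu_l\in\{\mu_j,1-\mu_j\}$ for all $l$. \qed

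\subsection{Proof of Theorem~\ref{thm:smooth}}\label{a:smooth}

Write $\E_z$ for the expectation under independent Bernoulli$(p_j(z))$ treatments, and put $\sigma_j^2=p_j(1-p_j)$. Constants $C$ may depend on $k$, $q$, the sequence $(L_s)$ and the orders $r$ and $s$. They never depend on $m$ or on the model.

\begin{mdframed}
\begin{lem}{(Smooth Functions of Averages.)}\label{l:avg}
In a smooth model, take any set $G$ of treatments and any weights with $\|c_l\|\le1$. Put $X=m^{-1}\sum_{l\in G}c_lA_l$ and $\zeta(z)=\E_zX$. For smooth $F:\R^q\to\R$, $s\ge0$ and $l\in G$,
\begin{align}
\|\E_zF(X)-F(\zeta(z))\|_{C^s}&\le Cm^{-1}\|F\|_{C^{s+2}},\label{e:bias}\\
\|\Cov_z(A_l,F(X))-m^{-1}\sigma_l^2(z)\,c_l^\top\nabla F(\zeta(z))\|_{C^s}&\le Cm^{-2}\|F\|_{C^{s+3}}.\label{e:cov}
\end{align}
The norms on the left are taken in $z$.
\end{lem}
\end{mdframed}

\begin{proof}
For $s=0$, \eqref{e:bias} follows from Taylor's theorem and $\E_z\|X-\zeta\|^2\le1/m$. Suppose that \eqref{e:bias} holds at order $s$ for all $G$ and $F$. Put $X_l=X-c_lA_l/m$ and $\zeta_l=\E_zX_l$, and define
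\[
F_l(x)=m\{F(x+c_l/m)-F(x)\}=\int_0^1c_l^\top\nabla F(x+tc_l/m)\,dt.
\]
The hypothesis for $G\setminus\{l\}$ gives $\|\E_zF_l(X_l)-F_l(\zeta_l)\|_{C^s}\le Cm^{-1}\|F\|_{C^{s+3}}$. Moreover,
\[
F_l(\zeta_l)-c_l^\top\nabla F(\zeta)=\frac1m\int_0^1\!\!\int_0^1(t-p_l)\,c_l^\top\nabla^2F\big(\zeta+t'(t-p_l)c_l/m\big)c_l\,dt'\,dt.
\]
Since $\zeta$ and $p_l$ have bounded derivatives, we obtain
\begin{equation}\label{e:step}
\|\E_zF_l(X_l)-c_l^\top\nabla F(\zeta)\|_{C^s}\le Cm^{-1}\|F\|_{C^{s+3}}.
\end{equation}
The identity $\Cov_z(A_l,F(X))=m^{-1}\sigma_l^2\E_zF_l(X_l)$ now gives \eqref{e:cov} at order $s$.

Finally, $\E_zF(X)$ is affine in each $p_l$, so
\[
\nabla_z\{\E_zF(X)-F(\zeta)\}=\frac1m\sum_{l\in G}\nabla p_l\,\{\E_zF_l(X_l)-c_l^\top\nabla F(\zeta)\}.
\]
Together with \eqref{e:step}, this gives \eqref{e:bias} at order $s+1$.
\end{proof}

\begin{mdframed}
\begin{lem}{(Almost Unbiased Estimation from One Panel.)}\label{l:debias}
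Let $X$ and $\psi$ be the weighted average and the inverse map of one panel. For every $r\ge1$ and every $\varphi:\R^k\to\R$ with bounded derivatives of all orders, there is a function $F$ such that
\[
\sup_{\|z\|\le1}|\E_zF(X)-\varphi(z)|\le Cm^{-r}\|\varphi\|_{C^{2r}},
\]
and $\|F-\varphi\circ\psi\|_{C^s}\le Cm^{-1}\|\varphi\|_{C^{s+2r}}$ for all $s$.
\end{lem}
\end{mdframed}

\begin{proof}
Fix a smooth function $\chi$ that equals one on the unit ball and has support in $\{\|z\|<2\}$. Define $(T\varphi)(z)=\chi(z)\{\varphi(z)-\E_z\varphi(\psi(X))\}$. On the support of $\chi$ we have $\varphi=\varphi\circ\psi\circ\zeta$. So \eqref{e:bias} gives $\|T\varphi\|_{C^s}\le Cm^{-1}\|\varphi\|_{C^{s+2}}$.

Take $F=\sum_{i=0}^{r-1}(T^i\varphi)\circ\psi$. On the unit ball, the sum telescopes to give $\varphi-\E_zF(X)=T^r\varphi$. Both bounds follow by iterating the bound on $T$.
\end{proof}

\noindent\emph{Proof of part (i).} Let the first model be the one with $\kappa\ge C/m$, and mark the second by tildes. Put $\delta=\beta-\tilde\beta$ and $r=2R+7$.

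Fix a panel $G$ and a treatment $j\notin G$. Let $H$ be the panel other than $G$ that does not contain $j$. Apply Lemma~\ref{l:debias} in the first model to the panel $G$ and the function $p_j$. With the resulting $F$, put $w=A_j-F(X)$. Then $|\E[w\mid Z]|\le Cm^{-r}$, and $\|F\|_{C^s}\le C$ for each $s$.

\emph{Step 1: $w$ is an approximate restriction in the second model.} Let $\tilde\varphi(z)=\tilde\E_zw$. Apply \eqref{e:bias} in the second model, with the weights of the first. It gives $\|\tilde\varphi\|_{C^s}\le C$ for each $s$. Let $\tilde u$ be the estimator of $\tilde\varphi$ that Lemma~\ref{l:debias} provides from the panel $H$ in the second model. Then $|\tilde u|\le C$.

By conditional independence in the second model, $\E[w\tilde u]=\E\tilde\varphi(\tilde Z)^2+O(m^{-r})$. By conditional independence in the first, $\E[w\tilde u]=O(m^{-r})$. The law of $A$ is the same in both, so $\E\tilde\varphi(\tilde Z)^2\le Cm^{-r}$.

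\emph{Step 2: given $Z$, $w$ is almost uncorrelated with $A^\top\delta$.} Equivalence gives $A^\top\delta=\E[\tilde g(\tilde Z)\mid A]-\E[g(Z)\mid A]$. By Step 1 and the Cauchy--Schwarz inequality, every function $u$ of $A_H$ satisfies
\begin{equation}\label{e:approx}
|\E[wuA^\top\delta]|\le Cm^{-r/2}\sup|u|.
\end{equation}
Define
\[
\rho_j(z)=\Cov_z(w,A^\top\delta)=\delta_j\sigma_j^2(z)-\sum_{l\in G}\delta_l\Cov_z(A_l,F(X)).
\]
By \eqref{e:cov}, $\|\rho_j\|_{C^s}\le C(|\delta_j|+\|\delta\|_1/m)\le C\|\delta\|$. Conditional independence gives
\[
\E_z[wuA^\top\delta]=\rho_j(z)\,\E_zu+\E_zw\;\E_z[uA^\top\delta].
\]
Take $u$ to be the estimator of $\rho_j$ that Lemma~\ref{l:debias} provides from $H$ in the first model. Then $\sup|u|\le C\|\delta\|$, and $|\E_zu-\rho_j|\le Cm^{-r}\|\delta\|$ on the unit ball. Since $|A^\top\delta|\le\sqrt m\|\delta\|$, \eqref{e:approx} yields
\begin{equation}\label{e:rho}
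\E\rho_j(Z)^2\le C\big(m^{-r/2}\|\delta\|+m^{1/2-r}\|\delta\|^2\big).
\end{equation}

\emph{Step 3: outside $G$, $\delta$ is almost tangent.} Write $D\psi$ for the Jacobian of $\psi$, and define
\[
v_G(z)=\frac1m\sum_{l\in G}\delta_l\sigma_l^2(z)\,D\psi(\zeta(z))\,c_l.
\]
This vector does not depend on $j$. By Lemma~\ref{l:debias}, $\nabla F=\nabla(p_j\circ\psi)+O(1/m)$. Combining this with \eqref{e:cov}, we have on the unit ball
\[
\rho_j=\delta_j\sigma_j^2-\nabla p_j^\top v_G+O(m^{-3/2}\|\delta\|).
\]
Square, sum over $j\notin G$, and use \eqref{e:rho}. With $\Lambda=m^{1-r/2}\|\delta\|+m^{-2}\|\delta\|^2$, this gives
\begin{equation}\label{e:tangent}
\E\sum_{j\notin G}\big(\delta_j\sigma_j^2-\nabla p_j^\top v_G\big)^2\le C\Lambda
\end{equation}
for each of the three panels. Here and below, functions are evaluated at $Z$.

\emph{Step 4: one tangent vector serves for all treatments.} Differentiate $\psi(\zeta(z))=z$ for the panel $G_3$. For $\|z\|\le1$ and $x\in\R^k$, we get
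\begin{equation}\label{e:immersion}
\|x\|\le\frac Cm\sum_{j\in G_3}|\nabla p_j^\top x|,\qquad\text{and hence}\qquad m\|x\|^2\le C\sum_{j\in G_3}(\nabla p_j^\top x)^2.
\end{equation}
The sums in \eqref{e:tangent} for $G_1$ and for $G_2$ both include $G_3$. Taking $x=v_{G_1}-v_{G_2}$ therefore gives $m\,\E\|v_{G_1}-v_{G_2}\|^2\le C\Lambda$.

In the bound for $G_2$, we may thus replace $v_{G_2}$ by $v_{G_1}$ at a cost of $C\Lambda$. So \eqref{e:tangent} holds with $v_{G_1}$ and with the sum over all $j$. Now $\nabla\operatorname{logit}p_j=\nabla p_j/\sigma_j^2$, and $\sigma_j^2$ is bounded below. Hence, for some constant $C_1$,
\[
\kappa^2\|\delta\|^2\le\E\|(I-\Pi(Z))\delta\|^2\le C_1\big(m^{1-r/2}\|\delta\|+m^{-2}\|\delta\|^2\big).
\]
If $\kappa^2\ge2C_1/m^2$, then $\|\delta\|\le m^{3-r/2}$. Therefore $\|\delta\|_1\le m^{(7-r)/2}=m^{-R}$. \qed

\medskip
\noindent\emph{Proof of part (ii).} Let $\pi$ be the density of $Z$. The posterior density of $Z$ is $C^1$ with compact support, so its gradient integrates to zero. This says that
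\[
\E\Big[\nabla\log\pi(Z)+\sum_j\theta_j\{A_j-p_j(Z)\}\ \Big|\ A\Big]=0.
\]
Fix a unit vector $x$. Put $\delta_j=\theta_j^\top x/m$ and $g_0=\sum_j\delta_jp_j-x^\top\nabla\log\pi/m$. Then $\E[g_0(Z)\mid A]=A^\top\delta$.

The loadings $\theta_j=\nabla p_j/\sigma_j^2$ are bounded, so $\E g_0(Z)^2$ is bounded uniformly in $m$. By \eqref{e:immersion}, $\|\delta\|_1\ge1/C$. For a small $\eta>0$ that does not depend on $m$, the pairs $(\beta,0)$ and $(\beta+\eta\delta,-\eta g_0)$ therefore define the required models. \qed

\subsection{Proofs of Theorem~\ref{thm:het} and Corollary~\ref{cor:het}}\label{a:het}

Call $u$ a \emph{panel estimator} of $\varphi$ if it is a polynomial in one panel with $\E[u\mid Z]=\varphi(Z)$. The following three kinds of polynomial have mean zero given $Z$.
\begin{enumerate}
\item[(R1)] $u-u'$, where $u$ and $u'$ are panel estimators of the same $\varphi$.
\item[(R2)] $uu'-u''$, where $u$ and $u''$ estimate $\varphi$ and $\varphi\varphi'$ from one panel, and $u'$ estimates $\varphi'$ from another.
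\item[(R3)] $u(A_j)-u'$, where $u'$ estimates $\varphi_u$ from a panel that does not contain $j$.
\end{enumerate}
Each involves at most $b$ treatments, and each leaves at least one panel unused.

\medskip
\noindent\emph{Proof of part (i).} Let $\tilde Z$ be the other confounder. The polynomials (R1)--(R3) are restrictions of the common law of $A$. By (A.2), they have mean zero given $\tilde Z$.

Define $\chi(\varphi)=\E[u\mid\tilde Z]$, where $u$ is a panel estimator of $\varphi$. By (R1), $\chi$ is well defined and linear, with $\chi(1)=1$. By (R2) and (A.1), it is multiplicative. So $\chi(\varphi)=\varphi(\xi)$, where $\xi=(\chi(z_1),\dots,\chi(z_k))$ is a function of $\tilde Z$. Taking expectations gives $\E\varphi(\xi)=\E\varphi(Z)$ for all $\varphi$.

By (R3) and (A.1), $\E[\prod_ju_j(A_j)\mid\tilde Z]=\prod_j\varphi_{u_j}(\xi)$. It follows that $(\xi,A)$ and $(Z,A)$ have the same mixed moments. By (M), they have the same law.

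The same formula shows that the conditional moments of $A$ given $\tilde Z$ equal those given $\xi$. Applying (M) conditionally, $A$ is independent of $\tilde Z$ given $\xi$. So $\E[Y\mid A,\xi]=\sum_j\bar f_j(A_j,\xi)$, where $\bar f_j(a,\xi)=\E[\tilde f_j(a,\tilde Z)\mid\xi]$. This averaging preserves square integrability, $\E[Y\mid A]$ and the average potential outcomes. \qed

\medskip
\noindent\emph{Proof of part (ii).} For a polynomial $u$ in $A$, put $\Gamma u=\Cov(\Delta,u\mid Z)$ and write $\E[u\mid Z]=\varphi_u(Z)$. By H\"older's inequality, $\Gamma u\in L^{3/2}$. By definition,
\begin{equation}\label{e:total}
\E[\Delta u]=\E[\Gamma u]+\E[\Delta\varphi_u(Z)].
\end{equation}
Since $\Delta$ is additive and the treatments are conditionally independent,
\begin{equation}\label{e:leibniz}
\Gamma(uu')=\varphi_{u'}\Gamma u+\varphi_u\Gamma u'
\end{equation}
whenever $u$ and $u'$ involve disjoint sets of treatments.

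Suppose that $\E[\Delta\mid A]=0$. Let $w$ be one of (R1)--(R3). Let $u$ estimate an arbitrary polynomial $\varphi$ from a panel that $w$ does not use. Since $\varphi_w(Z)=0$, \eqref{e:total} and \eqref{e:leibniz} give $0=\E[\Delta wu]=\E[\varphi(Z)\Gamma w]$. By (M), $\Gamma w=0$.

Define $D\varphi=\Gamma u$, where $u$ is a panel estimator of $\varphi$. By (R1), $D$ is well defined and linear. By (R2) and \eqref{e:leibniz}, $D(\varphi\varphi')=\varphi'D\varphi+\varphi D\varphi'$. Induction on the degree gives $D\varphi=v^\top\nabla\varphi$, where $v=(Dz_1,\dots,Dz_k)$. Now (R3) gives \eqref{e:s1}. Applying \eqref{e:total} to a panel estimator of $\varphi$ gives \eqref{e:s2}.

Conversely, assume \eqref{e:s1} and \eqref{e:s2}. Let $u=\prod_ju_j(A_j)$ and $\varphi_u=\prod_j\varphi_{u_j}$. By \eqref{e:s1} and \eqref{e:leibniz}, $\Gamma u=v^\top\nabla\varphi_u$. By \eqref{e:s2} and \eqref{e:total}, $\E[\Delta u]=0$. Such products span the polynomials, so (M) gives $\E[\Delta\mid A]=0$. \qed

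\medskip
\noindent\emph{Proof of Corollary~\ref{cor:het}.} Suppose first that $v(Z)=0$ almost surely. By \eqref{e:s1} and the conditional form of (M), each additive term of $\Delta$ is a function of $Z$ alone. By \eqref{e:s2} and (M), $\Delta=0$. For (a) and (b) it is therefore enough to show that $v=0$.

For (a), fix a support point $z_0$. Choose a polynomial that vanishes on the support, has gradient $v(z_0)$ at $z_0$, and has zero gradient at the other support points. Then \eqref{e:s2} gives $v(z_0)=0$.

For (b), $\Delta$ does not involve the $k$ null treatments. So \eqref{e:s1} with $u=A_j$ shows that $v(Z)$ is orthogonal to $k$ linearly independent gradients.

For (c), \eqref{e:s1} says that $h_j-\E[h_j\mid Z]-v^\top S_j$ is conditionally orthogonal to every polynomial in $A_j$. It vanishes by the conditional form of (M). \qed

\end{document}
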